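# Non-positive valuations on ruled surfaces and the exact Mori dream threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo, Monserrat and Moreno-Ávila showed that a divisorial valuation of a Hirzebruch surface is non-positive at infinity exactly when its surface has the smallest possible cone of curves. They later showed that, for any configuration of points, a sufficiently negative section forces both such a cone and a finitely generated Cox ring. In characteristic zero we determine the exact threshold for finite generation in this range, with explicit generators above it and a finite test below it. In positive characteristic, finite generation holds except in a borderline case, and we show that it can fail there for every prime. We also extend the two-section form of their cone theorem to arbitrary configurations.

## 1. Introduction

### 1.1 Setting

The field $k$ is algebraically closed. Let $X$ be a smooth projective surface with a fibration $X\to\mathbb P^1$ whose general fibre $F$ is $\mathbb P^1$. Let $S$ be a section with $S^2=-n<0$. Every non-trivial blow-up of a Hirzebruch surface at proper or infinitely near points has this form. We call $X$ a *Mori dream surface* if its Cox ring is finitely generated.

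Fix a non-empty finite set $T\subset\mathbb P^1$ outside which the fibres are irreducible. A *component* means an irreducible component of a fibre $F_t=\sum m_EE$ with $t\in T$. The dual graph of $F_t$ is a tree, rooted at the component $R_t$ that meets $S$. Its *leaves* are its maximal vertices. The *type* of $X$ consists of $n$ and these rooted trees with their multiplicities.

Contracting all components except the roots gives a morphism $X\to\mathbb F_n$. Writing $\sum\kappa_EE$ for its relative canonical divisor, we have
$$K_X\sim-2S-(n+2)F+\sum\kappa_EE .$$
Give an edge $EE'$ the length $1/(m_Em_{E'})$. Let $\alpha(E)$ be the distance from $E$ to the root, and put $\theta(E)=\lfloor\kappa_E/m_E\rfloor$. Define
$$w_t=\max_{E\subset F_t}\alpha(E),\qquad \theta_t=\max_{E\subset F_t}\theta(E),\qquad W=\sum_tw_t,\qquad\Theta=\sum_t\theta_t .$$
These numbers depend only on the trees and their multiplicities.

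A *transversal* $\mathbf E=(E_t)_{t\in T}$ is a choice of one component in each $F_t$. Put $\alpha(\mathbf E)=\sum\alpha(E_t)$. Let $D_{\mathbf E}$ be the rational class with $D_{\mathbf E}\cdot E_t=1/m_{E_t}$ that is orthogonal to $S$ and to all other components. Its least positive integral multiple is
$$\Lambda_{\mathbf E}=\operatorname{lcm}_t(m_{E_t})\,D_{\mathbf E}.$$

Let $U=X\setminus(S\cup\bigcup_{t\in T}F_t)$ and $v_E=\operatorname{ord}_E/m_E$. We call $\mathbf E$ *non-positive at infinity* if $\sum_tv_{E_t}(g)\le0$ for all non-zero $g\in\mathcal O(U)$. We call it *negative at infinity* if the inequality is strict for all non-units. For $|T|=1$ these are the notions of [GMM1]. There $S$ is the strict transform of the section called $M_0$ for special valuations, and of the section called $M_1$ for non-special ones.

### 1.2 Previous results

The main theorems of [GMM1] (Theorems 3.6 and 4.8), which extend [GM], concern the surface defined by one valuation. Non-positivity at infinity is equivalent to nefness of one divisor $\Lambda$, and to $\Lambda^2\ge0$. It is also equivalent to the cone of curves $NE(X)$ being generated by the components and one section (special case) or two sections (non-special case).

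The best result for arbitrary configurations is [GMM2]. In our notation, it shows that $S$ and the components generate $NE(X)$ when $n\ge W$. It obtains finite generation from [TVV] when in addition $-K_X$ is big. By formula (2) below, this extra condition is
$$n+2>\sum_t\max_{E\subset F_t}\kappa_E/m_E. \tag{$*$}$$
That paper gives no generators for the Cox ring.

For compactifications of $\mathbb C^2$, Mondal used key forms to decide algebraic contractibility [Mo1], and computed the Cox ring when the key forms are polynomials [Mo2]. Further one-fibre families appear in [GMMP].

### 1.3 Results

**Theorem A.**

1. A transversal $\mathbf E$ is non-positive at infinity if and only if $D_{\mathbf E}$ is nef, if and only if $\alpha(\mathbf E)\le n$. The cone $NE(X)$ is generated by $S$ and the components if and only if $n\ge W$.

2. Let $S'$ be a section disjoint from $S$, meeting $F_t$ in the component $R'_t$. Let $h(E)$ be the distance from $E$ to the path $[R_t,R'_t]$, and put $a(\mathbf E)=n-\alpha(\mathbf E)+\sum_t h(E_t)$. Then $NE(X)$ is generated by $S$, $S'$ and the components if and only if both of the following hold.

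   (i) $\sum_th(E_t)\le|a(\mathbf E)|$ for every $\mathbf E$.

   (ii) Whenever $\mathbf E,\mathbf E'$ differ at a single $t$, and $a=a(\mathbf E)$ and $b=-a(\mathbf E')$ are positive,
   $$(a+b)^2\sum_{s\ne t}h(E_s)+b^2h(E_t)+a^2h(E'_t)\le ab(a+b).$$

   If $|T|=1$, then (i) implies (ii).

Part 1 is essentially in [GMM1, GMM2]. Part 2 extends the non-special theorem of [GMM1] to all configurations. The next theorem is our main result.

Let $\mathcal M_0$ be the monoid of families $(e_L)$ of non-negative integers, indexed by the leaves, for which $\sum_{L\subset F_t}m_Le_L$ is independent of $t$. We identify $(e_L)$ with the class $H$ that has $H\cdot L=e_L$ and is orthogonal to $S$ and to all other components.

**Theorem B (the threshold).** Suppose $n\ge W$, and consider the following conditions.

- (a) $n\ge\Theta-1$.
- (b) Every nef divisor $H$ on $X$ is semiample and has $H^1(X,H)=0$.
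- (c) Every surface of the same type as $X$ is a Mori dream surface.

In every characteristic, (a) ⇔ (b) ⇒ (c). In characteristic zero, all three are equivalent.

If (a) holds, then $S$ and the components generate the monoid of effective classes. The Cox ring is then generated by $H^0(X,F)$, the sections defining $S$ and the components, and one section $q_H$ for each indecomposable $H\in\mathcal M_0$. No $q_H$ can be omitted.

**Theorem C (below the threshold).** Suppose $n\ge W$.

1. In characteristic zero, $X$ is a Mori dream surface if and only if, for every transversal $\mathbf L$ of leaves, $|\Lambda_{\mathbf L}|$ has a member not containing $S$. A transversal with $\alpha(\mathbf E)=n$ is negative at infinity if and only if $|\Lambda_{\mathbf E}|$ has no such member.

2. In characteristic $p>0$, $X$ is a Mori dream surface whenever $n>W$. The inequality must be strict over every such $k$, including the algebraic closure of a finite field. Namely, there is a divisorial valuation of $\mathbb F_1$ with $\alpha=W=n=1$ that is negative at infinity, and its surface is not a Mori dream surface.

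For a single valuation, the divisor of [GMM1] also controls the Cox ring.

**Corollary D.** Let $\nu$ be a divisorial valuation of $\mathbb F_\delta$, special or not, that is non-positive at infinity. Let $X$ be its surface, $E$ the last exceptional curve, and $\Lambda=\Lambda_E$.

1. If $K_X\cdot\Lambda<0$, then $X$ is a Mori dream surface.
2. In characteristic zero, $X$ is a Mori dream surface if and only if $|\Lambda|$ has a member not containing $S$.
3. In characteristic zero, if $K_X\cdot\Lambda\ge0$, then some valuation of $\mathbb F_\delta$ defines a surface of the same type that is not a Mori dream surface.

For special valuations, part 1 is in [GMM2].

**Example.** In each of $r$ fibres of $\mathbb F_n$, blow up a point off $S$ and then the node. Then blow up $j$ further points, each general on the last exceptional curve. The last curve has $m=2$, $\kappa=j+2$ and $\alpha=(j+2)/4$.

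- For $j=1$ we have $W=\Theta=r$. Theorem B applies for $n\ge r$, whereas $(*)$ needs $n>3r/2-2$. For $r\le n<3r/2-2$, the class $-K_X$ is not even pseudoeffective.
- For $j=2$ we have $W=r$ and $\Theta=2r$. The threshold is exactly $2r-1$ in characteristic zero, and at most $r+1$ in characteristic $p$.

We do not classify Mori dream surfaces with $n<W$. In that range our results are Theorem A, Proposition 4.1 and Corollary D.

## 2. Trees, divisors and polynomials

The tree formalism is modelled on Favre and Jonsson [FJ]. The functions $\alpha$ and $\rho$ are relative versions of their skewness and thinness. Write $E\le E'$ if $E$ lies on the path from the root to $E'$, and write $\wedge$ for the infimum.

### 2.1 Divisor classes

Put $M=S+nF$. The classes $M$, $F$ and the non-root components form a basis of the unimodular lattice $\operatorname{Pic}X$. A rational class is therefore determined by its intersections with $S$ and the components, and it is integral exactly when these are integers.

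Let $V=\sum_{G\subset F_t}m_Gz(G)G$. Since $F_t\cdot E=0$,
$$m_E\,V\cdot E=\sum_{G\text{ adjacent to }E}m_Em_G\,(z(G)-z(E)).$$
This is the sum of the outgoing slopes of $z$ at $E$. For $z=\alpha(\,\cdot\wedge E')$ it equals $\delta_{E,R_t}-\delta_{E,E'}$.

Let $H$ be any class. Put $j=H\cdot F$ and $\mu_E=m_EH\cdot E$, so that $\sum_{E\subset F_t}\mu_E=j$. Comparing intersection numbers gives
$$H=jM+(H\cdot S)F-\sum_Gm_Gz_H(G)G,\qquad z_H(G)=\sum_{E\subset F_t}\mu_E\,\alpha(G\wedge E)\quad(G\subset F_t).\tag{1}$$
In particular,
$$D_{\mathbf E}\cdot D_{\mathbf E'}=n-\sum_t\alpha(E_t\wedge E'_t),\qquad K_X\cdot D_{\mathbf E}=\sum_t\frac{\kappa_{E_t}}{m_{E_t}}-n-2,\tag{2}$$
and
$$D_{\mathbf E}=S+(n-\alpha(\mathbf E))F+V,\tag{3}$$
where $V\ge0$ is supported on the components. Applying $\Lambda_{\mathbf E}^2\in\mathbb Z$ to the transversal formed by $E$ and roots gives $\alpha(E)\in m_E^{-2}\mathbb Z$.

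Let $\mathcal N$ be the cone of classes that are non-negative on $S$ and on all components. In the coordinates $H\cdot S$ and $\mu_E$, it is the direct sum of the ray of $F$ and the cone over a product of simplices. The vertices of that product are the $D_{\mathbf E}$. Let $\mathcal M$ be the monoid of integral classes in $\mathcal N\cap S^\perp$. The integral classes in $\mathcal N$ form $\mathcal M\oplus\mathbb NF$.

### 2.2 A gap lemma

Put $\rho(E)=(\kappa_E+1)/m_E-1$. Then $\rho(E)\in m_E^{-1}\mathbb Z$ and $\theta(E)=\lceil\rho(E)\rceil$. At a root, $\alpha=\rho=0$. Each tree is built by two operations.

- Blowing up a point that lies on a single component $G$, of multiplicity $m$, attaches a new edge at $G$. The new vertex has multiplicity $m$. Along this edge $\alpha$ increases by $1/m^2$ and $\rho$ by $1/m$.
- Blowing up $G\cap G'$ subdivides an edge without changing its length. The new vertex has multiplicity $m_G+m_{G'}$. Its values of $\alpha$ and $\rho$ are the averages of those of $G$ and $G'$, with weights $m_G$ and $m_{G'}$.

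Call an edge created by the first operation, with its later subdivisions, a *segment*. On a segment attached at $G$, the function $\rho$ is affine in $\alpha$ with slope $m_G$. Both ends have multiplicity $m_G$, and interior vertices have larger multiplicity. Hence slopes do not decrease along a path from the root.

**Lemma 2.1.** For each $t$, either $w_t=\theta_t$ or $w_t\le\theta_t-3/4$.

*Proof.* All slopes are at least $1$, so $\alpha\le\rho$ and $w_t\le\theta_t$. Suppose $w_t<\theta_t$. Vertices of multiplicity one have integral $\alpha$, so they satisfy $\alpha\le\theta_t-1$.

Given $E$, let $G$ be the last vertex on the path to $E$ up to which the slope is $1$. Then $\alpha(G)=\rho(G)\le\theta_t-1$, which settles the case $G=E$.

Otherwise the path continues along a segment attached at $G$, with slope $m=m_G\ge2$. Thus $G$ is interior to a segment of slope $1$, and so $\alpha(G)=\rho(G)\le\theta_t-1-1/m$. All later slopes are at least $m$, so $\alpha(E)\le\alpha(G)+(\theta_t-\alpha(G))/m$. Therefore
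$$\theta_t-\alpha(E)\ge(1-1/m)(1+1/m)\ge3/4.\qquad\square$$

### 2.3 Extremal polynomials

Choose a coordinate $x$ on $\mathbb P^1$ with $\infty\notin T$. Choose a fibre coordinate $y$ on $\mathbb F_n\setminus S$, the total space of $\mathcal O(n)$.

Let $g\in k[[x-t]][y]$ be monic of degree $N\ge1$. After base change to $k[[x-t]]$,
$$\operatorname{div}g=H-NS+\sum m_Gv_G(g)G,$$
where $H$ is effective and horizontal, and $v_{R_t}(g)=0$. Intersecting with the components, as in (1), gives
$$v_G(g)=\sum_{E\subset F_t}\mu_E\,\alpha(G\wedge E),\qquad\mu_E=m_EH\cdot E\ge0,\qquad\sum\mu_E=N.$$
Consequently
$$v_E(g)\le N\alpha(E).\tag{4}$$

Call $g$ *extremal at $E$* if equality holds. This happens exactly when $H$ meets only components $\ge E$. In that case $g$ is extremal at every $G\le E$, and $v_G(g)\ge N\alpha(G\wedge E)$ for all $G$. A formal branch transverse to $E$ at a general point gives a polynomial of degree $m_E$ that is extremal at $E$.

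The members of $|NM|$ not containing $S$ are given by the *admissible* polynomials
$$Q=y^N+a_1(x)y^{N-1}+\dots+a_N(x),\qquad\deg a_i\le in.$$
Say that $Q$ *realizes* $\mathbf E$ if it is admissible and extremal at every $E_t$. When $ND_{\mathbf E}$ is integral, formula (1) shows that such $Q$ of degree $N$ correspond to the members of $|ND_{\mathbf E}|$ not containing $S$. Call $\mathbf E$ *realizable* if some $Q$ realizes it.

## 3. Proof of Theorem A

The ring $\mathcal O(U)$ is factorial. If $C_g$ is the closure of the zero divisor of $g\in\mathcal O(U)$, then $D_{\mathbf E}\cdot\operatorname{div}g=0$ gives
$$\sum_tv_{E_t}(g)=-D_{\mathbf E}\cdot C_g.\tag{5}$$
So non-positivity at infinity is equivalent to nefness of $D_{\mathbf E}$. Nefness implies $n-\alpha(\mathbf E)=D_{\mathbf E}^2\ge0$, and the converse follows from (3).

For the cones we use the argument of [GM, GMM1]. Let $\mathcal C$ be generated by finitely many irreducible curves, including $S$ and the components. We claim that $\mathcal C=NE(X)$ if and only if the generators of the dual cone $\mathcal C^\vee$ have non-negative square.

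Necessity is clear. Conversely, such generators lie in the closed positive cone $\mathcal P$, which is self-dual by the Hodge index theorem. Hence $\mathcal C^\vee\subset\mathcal P\subset\mathcal C$. Every other irreducible curve lies in $\mathcal C^\vee$, which proves the claim. Taking $\mathcal C^\vee=\mathcal N$ finishes part 1.

For part 2, note that $S'=D_{\mathbf R'}$. By (2),
$$D_{\mathbf E}\cdot S'=a(\mathbf E),\qquad D_{\mathbf E}^2=a(\mathbf E)-\sum_t h(E_t).$$
The dual cone is now $\mathcal N\cap\{H:H\cdot S'\ge0\}$. It is generated by the extremal rays of $\mathcal N$ in this half-space, together with the rays where two-dimensional faces of $\mathcal N$ cross its boundary. These are spanned by
$$F,\qquad D_{\mathbf E}+\max(0,-a(\mathbf E))F,\qquad bD_{\mathbf E}+aD_{\mathbf E'},$$
with $\mathbf E,\mathbf E'$ as in (ii). A class of the second kind has square $|a(\mathbf E)|-\sum h(E_t)$.

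For the third kind, put $\eta=\sum_{s\ne t}h(E_s)$. Since $a(\mathbf E)>a(\mathbf E')$, we have $E_t\wedge E'_t=E_t\wedge R'_t$. Hence $D_{\mathbf E}\cdot D_{\mathbf E'}=a-\eta$, and the square is
$$ab(a+b)-(a+b)^2\eta-b^2h(E_t)-a^2h(E'_t).$$
This gives conditions (i) and (ii). If $|T|=1$, then $\eta=0$, and (i) gives $h(E_t)\le a$ and $h(E'_t)\le b$, which imply (ii). ∎

**Lemma 3.1.** If $\alpha(\mathbf E)<n$, then $\mathbf E$ is negative at infinity. If $\alpha(\mathbf E)=n$, then $\mathbf E$ is negative at infinity if and only if it is not realizable.

*Proof.* The first claim follows from (3) and (5). Let $\alpha(\mathbf E)=n$. By (3), an irreducible curve that meets $U$ and is orthogonal to $D_{\mathbf E}$ is disjoint from $S$, so it has an admissible equation. The strict transform of the curve of an admissible $Q$ of degree $N$ has $D_{\mathbf E}$-degree $Nn-\sum v_{E_t}(Q)$. By (4), this vanishes exactly when $Q$ realizes $\mathbf E$. ∎

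## 4. A criterion for finite generation

**Proposition 4.1.** If every transversal of leaves is realizable, then $X$ is a Mori dream surface. Conversely, on a Mori dream surface every transversal with $\alpha(\mathbf E)\le n$ is realizable.

*Proof.* The converse holds because nef divisors on a Mori dream surface are semiample [HK].

If all transversals of leaves are realizable, then so are all transversals. Consider restriction to $S$:
$$\bigoplus_{H\in\mathcal M\oplus\mathbb NF}H^0(X,H)\longrightarrow\bigoplus_{H\in\mathcal M\oplus\mathbb NF}H^0(S,H|_S)\cong k[\mathcal M][x_0,x_1].$$
The image contains $x_0$, $x_1$ and a monomial on each extremal ray of $\mathcal M$. The target is finite over the subalgebra generated by these elements. So the image is a finitely generated algebra.

Let $\mathcal A\subset\operatorname{Cox}X$ be generated by homogeneous lifts of its generators and by the sections defining $S$ and the components. Let $\sigma$ be a homogeneous section.

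- If its class is not in $\mathcal N$, then $\sigma$ is divisible by the section of $S$ or of a component.
- If its class is in $\mathcal N$, we can subtract an element of $\mathcal A$ of the same class to make it divisible by the section of $S$.

Induction on the degree with respect to an ample divisor gives $\sigma\in\mathcal A$. ∎

## 5. Theorem B in arbitrary characteristic

In Steps 1–4 we assume $W\le n$ and $\Theta\le n+1$.

**Step 1: the effective monoid.** Put $\lambda_t(1)=\lfloor w_t\rfloor$, and $\lambda_t(j)=\lceil jw_t\rceil$ for $j\ne1$. We claim that
$$\sum_t\lambda_t(j)\le jn\qquad\text{for all }j\ge0.\tag{6}$$
This is clear if $j\le1$ or $\sum\lceil w_t\rceil\le n$.

Otherwise $n+1\le\sum\lceil w_t\rceil\le\Theta\le n+1$, so $\lceil w_t\rceil=\theta_t$ for every $t$. The numbers $\theta_t-w_t$ lie in $[0,1)$ and have sum at least $1$, so at least two are non-zero. For these two, Lemma 2.1 and $j\ge2$ give
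$$\lambda_t(j)\le j\theta_t-\lfloor3j/4\rfloor\le j\theta_t-j/2.$$
Hence $\sum\lambda_t(j)\le j\Theta-j=jn$, proving (6).

Let $H\in\mathcal N$ be integral, with $H\cdot F=j$. Then $z_H\le\lambda_t(j)$ on $F_t$. For $j\ne1$ this is immediate. For $j=1$, the class $H$ meets a single component of $F_t$, which has multiplicity one and hence integral $\alpha$.

The coefficients $m_Gz_H(G)$ in (1) are integers. By (1) and (6), $H$ is therefore linearly equivalent to $jS$ plus an effective divisor supported on the components. Every irreducible curve other than $S$ and the components lies in $\mathcal N$. So $S$ and the components generate the effective monoid.

**Step 2: partial divisors.** Call an effective divisor $Y$ *partial* if it is supported on $S$ and the components, and its support omits some component $E_t$ of each $F_t$. We claim that $H^1(\mathcal O_Y)=0$ for such $Y$.

Since $X$ is rational, $H^1(\mathcal O_Y)\cong H^0(K_X+Y)^*$. If this is non-zero, Step 1 gives $K_X+Y\sim Y'$ with $Y'\ge0$ supported on $S$ and the components. Thus
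$$-2S+\sum\kappa_EE+Y-Y'\sim(n+2)F.$$
Intersecting with $F$ shows that $S$ has coefficient zero on the left. The left side is orthogonal to all components, so it equals $\sum c_tF_t$ with $c_t\in\mathbb Z$ and $\sum c_t=n+2$. The coefficient of $E_t$ gives $c_tm_{E_t}\le\kappa_{E_t}$, so $c_t\le\theta_t$. This contradicts $\Theta\le n+1$.

When $H^1(\mathcal O_Y)=0$, a line bundle on $Y$ is determined by its degrees on the irreducible components [Ar, Theorem 1.7]. So if $H\in\mathcal M$ and $Y$ is partial, then $H|_Y\cong\mathcal O_Y(\Sigma)$ for an effective Cartier divisor $\Sigma$ with finite support disjoint from $S$. In particular, $H^1(Y,H|_Y)=0$, and $H|_Y$ has a section with no zero on $S$.

**Step 3: $H^1(X,H-S)=0$ for $H\in\mathcal M$.** This is clear for $H=0$. Otherwise put $L=H-S$. By Step 1 there is $Y_0\in|L|$ supported on $S$ and the components, and $H^1(X,L)\cong H^1(Y_0,L|_{Y_0})$.

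Suppose this group is non-zero. Choose $Y\le Y_0$ minimal with $H^1(Y,L|_Y)\ne0$. For an irreducible curve $\Gamma\le Y$, consider
$$0\to\mathcal O_\Gamma(L-Y+\Gamma)\to\mathcal O_Y(L)\to\mathcal O_{Y-\Gamma}(L)\to0.$$
By minimality, the first term has degree at most $-2$ on $\Gamma\cong\mathbb P^1$. By adjunction this means $(K_X+Y-L)\cdot\Gamma\ge0$. But $(K_X+Y-L)\cdot F\le-2$, so $Y$ omits a component of every $F_t$.

Thus $Y+S$ is partial. Apply Step 2 to
$$0\to\mathcal O_Y(L)\to\mathcal O_{Y+S}(H)\to\mathcal O_S\to0.$$
The last map is onto on global sections, and the middle term has no $H^1$. Hence $H^1(Y,L|_Y)=0$, a contradiction.

It follows that every $H\in\mathcal M$ has a section not vanishing on $S$, and that $H^1(X,H)=0$. Restricting to a smooth fibre gives $H^1(X,H+cF)=0$ for all $c\ge0$. By Proposition 4.1, $X$ is a Mori dream surface, so its nef divisors are semiample. Thus (a) implies (b). Since (a) depends only on the type, it also implies (c).

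**Step 4: generators.** For each indecomposable $H\in\mathcal M_0$ choose a section $q_H$ not vanishing on $S$. Let $\mathcal A$ be the algebra generated by the elements listed in Theorem B. By the induction in Proposition 4.1, it suffices to find in $\mathcal A$, for every $H\in\mathcal M$, a section of $H$ not vanishing on $S$. For $H\in\mathcal M_0$, a product of the chosen sections will do.

For each edge $E<E'$ there is an effective divisor $B$, supported on the components $G\ge E'$, that has coefficient $1$ at $E'$ and satisfies $B\cdot G\le0$ for all such $G$. This follows by induction on the blow-ups:

- For a newly attached edge, take the new curve.
- If $E''$ subdivides $EE'$, take the total transform of $B$ for $EE''$ and its strict transform for $E''E'$.
- For every other edge, take the total transform.

If $H\in\mathcal M\setminus\mathcal M_0$, choose an edge $E<E'$ with $H\cdot E>0$. Then $H-B\in\mathcal M$, and $B$ is disjoint from $S$. Induction on an ample degree gives the required section.

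Finally, let $H\in\mathcal M_0$ be indecomposable, and let $C\in|H|$ not contain $S$. Then $C$ is disjoint from $S$. Moving up each tree, we see that $C$ contains no component and is disjoint from every component that is not a leaf. The irreducible components of $C$ therefore have classes in $\mathcal M_0$, so $C$ is reduced and irreducible. Hence every product of two non-constant homogeneous sections with total class $H$ vanishes on $S$. A generator of class $H$ is thus necessary.

**Step 5: (b) implies (a).** Suppose $W\le n$ and $\Theta\ge n+2$. Choose $\mathbf E$ with $\theta(E_t)=\theta_t$ for all $t$. In
$$K_X\sim-2S+\sum\kappa_EE-\sum\theta_tF_t+(\Theta-n-2)F,$$
each $E_t$ has non-negative coefficient. The negative part $Y$ therefore omits every $E_t$. Since $K_X+Y$ is effective, $H^1(\mathcal O_Y)\ne0$.

If the nef divisor $\Lambda_{\mathbf E}$ is semiample, a large multiple $H$ is trivial on $Y$. Also $H^2(X,H-Y)=0$, because $(K_X+Y-H)\cdot F<0$. So $H^1(X,H)$ surjects onto $H^1(\mathcal O_Y)\ne0$, and (b) fails. ∎

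## 6. Characteristic zero

Assume $\operatorname{char}k=0$. Fix $E\subset F_t$, and put $u=x-t$, $m=m_E$ and $\rho=\rho(E)$.

At a general point of $E$, choose formal coordinates $(\tau,z)$ with $u=\tau^m$, and write $y=\sum c_i(z)\tau^i$. The form $dx\wedge dy$ has order $\kappa_E$ along $E$. So the first non-constant $c_i$ has index $\kappa_E+1-m=m\rho$. Put
$$\psi=\sum_{i<m\rho}c_iu^{i/m}.$$
Let $\psi_1,\dots,\psi_s$ be its distinct conjugates over $k((u))$. In the field of Puiseux series, the discs $\mathbb D_j=\{\beta:\operatorname{ord}_u(\beta-\psi_j)\ge\rho\}$ are disjoint.

Factoring $g\in k[[u]][y]$ into linear factors gives, for every $j$,
$$v_E(g)=\operatorname{ord}_u\,g(\psi_j+\zeta u^\rho),\tag{7}$$
where $\zeta$ is an indeterminate. The coefficient of the lowest power of $u$ on the right is a polynomial in $\zeta$. Its degree is the number of roots of $g$ in $\mathbb D_j$.

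**Lemma 6.1.** Let $\Phi=y^N+a_1y^{N-1}+\cdots$ be extremal at $E$.

1. All roots of $\Phi$ lie in $\bigcup_j\mathbb D_j$.
2. We have $-a_1/N\equiv\bar\psi\pmod{u^{\theta(E)}}$, where $\bar\psi=\frac1s\sum\psi_j\in k[u]$.
3. If $g=b\Phi+g_0$ with $\deg_yg_0<N$, then $v_E(b\Phi)\ge v_E(g)$.

*Proof.* 1. Put $\gamma(\beta)=\frac1s\sum_j\min(\rho,\operatorname{ord}_u(\beta-\psi_j))$. By (7), $v_E(\Phi)$ is the sum of $\gamma$ over the roots of $\Phi$. If $\psi_i$ is a conjugate nearest to $\beta$, the ultrametric inequality gives $\gamma(\beta)\le\gamma(\psi_i)=\gamma(\psi)$. This inequality is strict unless $\beta\in\mathbb D_i$. Applying (4) to $\prod_j(y-\psi_j)$ gives $\gamma(\psi)\le\alpha(E)$. So $v_E(\Phi)=N\alpha(E)$ forces every root into a disc.

2. The Galois group permutes the discs transitively, so each contains $N/s$ roots. The mean of the roots therefore differs from $\bar\psi$ by an element of $k[[u]]$ of order at least $\rho$, hence at least $\lceil\rho\rceil=\theta(E)$.

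3. Otherwise $b\Phi$ and $-g_0$ have the same lowest term in (7), for every $j$. Then $g_0$ is non-zero and has at least as many roots as $\Phi$ in each disc. By part 1, this contradicts $\deg_yg_0<N$. ∎

**End of the proof of Theorem B: (c) implies (a).** Suppose $W\le n\le\Theta-2$. Choose $\mathbf E$ with $\theta(E_t)=\theta_t$, and let $\bar\psi_t$ be as in Lemma 6.1.

Let $c=(c_t)$ range over the families of polynomials with $\deg c_t<\theta_t$. They form a vector space of dimension $\Theta$. For each $t$, move the centres of $X\to\mathbb F_n$ lying over $t$ by the automorphism $y\mapsto y+c_t(x)$. Blowing up the moved centres gives a surface $X_c$ of the same type as $X$.

If the moved transversal is realized by $Q$, then Lemma 6.1(2) gives
$$c_t\equiv-a_1/N-\bar\psi_t\pmod{(x-t)^{\theta_t}}\qquad\text{for all }t\in T.$$
Since $\deg a_1\le n$, this confines $c$ to an affine subspace of dimension at most $n+1<\Theta$. The subspace does not depend on $N$. For $c$ outside it, the moved transversal is not realizable, and $X_c$ is not a Mori dream surface by Proposition 4.1. ∎

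The next lemma uses the approximate roots and Tschirnhausen transformation of Abhyankar and Moh [AM].

**Lemma 6.2.** Let $\mathbf E$ be realizable. Suppose that for each $t$ some monic polynomial of degree $d$ in $k[[x-t]][y]$ is extremal at $E_t$. Then $\mathbf E$ is realized by a polynomial of degree $d$.

*Proof.* After taking a power, $\mathbf E$ is realized by some $Q$ of degree $rd$ with $r\ge2$. Let $A$ be the unique monic polynomial of degree $d$ with $\deg_y(Q-A^r)<(r-1)d$. Its coefficient of $y^{d-i}$ is a polynomial over $\mathbb Q$ in the coefficients $a_l$ of $Q$, homogeneous of weight $i$ when $a_l$ has weight $l$. So $A$ is admissible.

Fix $t$ and put $E=E_t$. Among the monic $\varphi\in k[[x-t]][y]$ of degree $d$ that are extremal at $E$, choose one minimizing $\deg_y(A-\varphi)$. Suppose $\varphi\ne A$.

Let $b$ be the quotient of $Q-\varphi^r$ on division by $\varphi^{r-1}$. Lemma 6.1(3) gives $v_E(b)\ge d\alpha(E)$. So $\varphi+b/r$ is again monic of degree $d$ and extremal at $E$. Expanding $A^r=(\varphi+(A-\varphi))^r$ shows that $b$ has the same leading term in $y$ as $r(A-\varphi)$. This contradicts minimality. Hence $A=\varphi$ is extremal at $E_t$. ∎

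**Proof of Theorem C(1).** By §2.3, Lemma 6.2 applies with $d=\operatorname{lcm}_t(m_{E_t})$. So $\mathbf E$ is realizable if and only if $|\Lambda_{\mathbf E}|$ has a member not containing $S$. Now apply Proposition 4.1 and Lemma 3.1. ∎

**Remark.** Divisors of positive square must be tested too. Take Mondal's example [Mo1], given by the first twelve infinitely near points of $(y-x^2)^5=x^3$ at the origin, with $n=1$. The last curve has $\alpha=23/25$, $\theta=3$ and $\bar\psi=x^2$. By Lemma 6.1(2) it is not realizable, so the nef and big divisor $\Lambda$ is not semiample. Contracting $S$ shows that the finite generation criterion stated in the arXiv version of [GM], which tests only generators of square zero, does not hold in characteristic zero.

## 7. A single valuation

Let $X$ be defined by a divisorial valuation of $\mathbb F_\delta$. Let $E_1,\dots,E_r$ be the exceptional curves, and $E_0$ the strict transform of the fibre. Take $S$ as in §1.1, and suppose that exactly $i\ge0$ centres lie on this section.

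After $i$ blow-ups the fibre is a reduced chain $E_i,\dots,E_0$ with root $E_i$. All later centres lie over one point of $E_i\setminus S$. We have $n-i=\delta$ in the special case and $n-i=-\delta$ in the non-special case.

Every leaf $L\ne E_0$ is some $E_j$ with $j>i$. It is the top of a segment attached at $G=E_{j-1}$. Since $E_r$ lies over the centre of the $j$-th blow-up, $L\wedge E_r>G$. With $m=m_G$, we have
$$\alpha(L)=\alpha(G)+m^{-2},\quad\alpha(G)\in m^{-2}\mathbb Z,\qquad\rho(L)=\rho(G)+m^{-1},\quad\rho(G)\in m^{-1}\mathbb Z.$$
Both $\alpha$ and $\rho$ are strictly larger at $E_r$ than at $G$. Therefore
$$\alpha(L)\le\lceil\alpha(E_r)\rceil,\qquad\theta(L)\le\theta(E_r).\tag{8}$$
With Theorem A, the first inequality recovers both main theorems of [GMM1].

**Proof of Corollary D.** If $i>0$, the leaf $E_0$ is realizable. Indeed, $\mathbb F_\delta$ has a section disjoint from the image of $S$, and its pull-back has class $D_{E_0}$. By Proposition 4.1, $X$ is a Mori dream surface as soon as the other leaves are realizable.

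Let $X'$ be obtained by contracting $E_0,\dots,E_{i-2}$, with $X'=X$ if $i\le1$. For $i\ge1$, the leaf $E_0$ is replaced by $E_{i-1}$, which has $\alpha=\theta=1$. By (8), $W(X')\le n$. Realizability of the surviving components is unchanged.

1. By (2), $K_X\cdot\Lambda<0$ means $\theta(E_r)\le n+1$. Then $\Theta(X')\le n+1$ by (8). Theorem B and Proposition 4.1 show that all components of $X'$ are realizable.

2. Necessity follows from Proposition 4.1 and Lemma 6.2. Conversely, suppose $E_r$ is realizable, and let $L$, $G$ and $m$ be as above. Then $G'=L\wedge E_r$ is realizable. A local polynomial of degree $m$ that is extremal at $L$ is also extremal at $G'$. By Lemma 6.2, $G'$ is realized by some $A$ of degree $m$.

   The curve of $A$ meets only components $\ge G'$ of multiplicity at most $m$. Since $G'>G$ and $L$ is a leaf, the only such component is $L$, by §2.2. So $A$ realizes $L$.

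3. Here $\theta(E_r)=\Theta(X')\ge n+2$. Section 6 gives a surface $X'_c$ on which $E_r$ is not realizable. This suffices if $i=0$.

   If $i\ge1$, choose a section $S'$ of the form $y=\beta_0+\beta_1x$ through a general point of $E_{i-1}$ on $X'_c$. Blow up $i-1$ successive points of $S'$ over $t$. The resulting surface has the type of $X$, and it is not a Mori dream surface by Proposition 4.1. Contracting $E_r,\dots,E_1$ gives a ruled surface with disjoint sections of squares $\pm(n-i)$, that is, $\mathbb F_\delta$. ∎

## 8. Positive characteristic: proof of Theorem C(2)

Let $\operatorname{char}k=p>0$, and suppose first that $n>W$. Each $\Lambda_{\mathbf E}$ is nef and big. By (3), the curves orthogonal to it are $S$ and the components other than the $E_t$. They form a forest of smooth rational curves with normal crossings, so $\Lambda_{\mathbf E}$ is trivial on their reduced union.

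By Keel's theorem [Ke, Theorem 0.2], a nef line bundle in characteristic $p$ is semiample if its restriction to its reduced exceptional locus is semiample. So every transversal is realizable, and Proposition 4.1 applies.

It remains to construct the example with $n=W$. Totaro [To] gave nef, non-semiample divisors over finite fields on other rational surfaces.

**The valuation.** Put
$$b=p^2-1,\qquad a=1+p^2+p^4+\dots+p^{2b},\qquad j=a-\frac{a-1}{b}.$$
Since $a\equiv1\pmod b$, the number $j$ is an integer and $\gcd(a,b)=1$. In $\mathcal R=k[x^{\pm1},y]$, put
$$P_0=y^a-x^b,\qquad\xi=x^{-p}y^j,\qquad P=P_0+\xi.$$
Give $x$ weight $a$ and $y$ weight $b$. Then $P_0$ has weight $ab$. The monomial $\xi$ has weight $ab-\varepsilon$, where $\varepsilon=a-1+pa$ is a positive multiple of $p$.

Extend the valuation $-a\deg_x$ of $k(P)(x)$ to a valuation $\nu$ of $k(x,y)$. It is divisorial, because it is non-trivial and is trivial on $k(P)$. The equation $y^a+x^{-p}y^j=x^b+P$ forces $\nu(y)=-b$.

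Every element of $\mathcal R$ is uniquely a sum $\sum g_{rs}(P)x^ry^s$, with $r\in\mathbb Z$, $0\le s<a$ and polynomials $g_{rs}$. The numbers $ra+sb$ are distinct, so the value of this sum is $-\max\{ra+sb:g_{rs}\ne0\}$.

**Frobenius powers of $\xi$.** The elements $x^ry^sP_0^l$, with $r\in\mathbb Z$, $0\le s<a$ and $l\ge0$, form a homogeneous basis of $\mathcal R$. Those with $r\ge0$ span $k[x,y]$. Let $\mathcal R_-$ be the span of those with $ra+sb<0$. We claim that
$$P_0^l\,\xi^q\notin k[x,y]\oplus\mathcal R_-\qquad\text{for all }l\ge0\text{ and }q=p^e,\ e\ge0.\tag{9}$$

Write $jq=aJ+s$ and $pq=bI+r$, with $0\le s<a$ and $0<r<b$. Then $\xi^q=x^{-pq}y^s(P_0+x^b)^J$ contains the term
$$\binom JI\,x^{-r}y^sP_0^{J-I}.$$
It suffices to show that $p\nmid\binom JI$ and $s/a>r/b$.

In base $p$, the fraction $p/b$ has digit $1$ in odd places and $0$ in even places. The fraction $1-j/a=(a-1)/(p^{2b+2}-1)$ has digit $1$ in the even places not divisible by $2b+2$, and $0$ elsewhere. Hence each digit of $j/a$ is at least the corresponding digit of $p/b$, and is strictly larger infinitely often.

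The integers $J$ and $I$ consist of the first $e$ digits of $j/a$ and $p/b$. The fractions $s/a$ and $r/b$ consist of the remaining digits. So $s/a>r/b$, and Lucas's theorem gives $p\nmid\binom JI$. This proves (9).

**Negativity at infinity.** Let $g\in k[x,y]$ have $\nu(g)\ge0$. Then
$$g=G(P)+g_-,\qquad g_-=\sum_{ra+sb<0}g_{rs}(P)x^ry^s,$$
for a polynomial $G$. If $g_-\ne0$, its part of highest weight is a non-zero element of $\mathcal R_-$. So if $G$ is constant, then $g_-=0$ and $g$ is constant.

Suppose $G$ is not constant. Write $l\ge1$ as $ql'$, with $q$ a power of $p$ and $p\nmid l'$. The part of highest weight of $P^l-P_0^l$ is $l'P_0^{l-q}\xi^q$, of weight $q(l'ab-\varepsilon)$. Since $p\nmid l'ab-\varepsilon$, these weights are distinct for distinct $l$. So the part of highest weight of $\Delta=G(P)-G(P_0)$ is a non-zero multiple of a single $P_0^{l-q}\xi^q$.

Now $\Delta+g_-=g-G(P_0)$ lies in $k[x,y]$. If $g_-$ has larger top weight than $\Delta$, then a non-zero element of $\mathcal R_-$ lies in $k[x,y]$, which is impossible. Otherwise the top weight of $\Delta$ contradicts (9). Hence $\nu(g)<0$ for every non-constant $g\in k[x,y]$.

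**The surface.** View $\mathbb A^2$ as the complement in $\mathbb F_1$ of $S$ and the fibre $x=\infty$. The functions $1/x$ and $y/x$ play the role of the coordinates of §2.3, and $\nu$ is centred at their origin. Let $X$ be the surface defined by $\nu$, and $E$ the last exceptional curve, so that $v_E=\nu/a$.

The polynomial $P/x^a$ is monic of degree $a$ in $y/x$, with coefficients in $k[1/x]$, and $v_E(P/x^a)=a$. By (4), $\alpha(E)\ge1$. Theorem A gives $\alpha(E)\le n=1$, and (8) then gives $W=1$.

By Lemma 3.1, $E$ is not realizable. So $\Lambda_E$ is nef but not semiample, and $X$ is not a Mori dream surface. ∎
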